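\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{\bf The strong segregation limit of self-consistent field theory for diblock copolymers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the self-consistent field theory of an incompressible diblock copolymer melt as the segregation strength $\chi N$ tends to infinity. In every dimension and at every composition, we prove that the rescaled free energy of each smooth morphology converges to that of Semenov's strong segregation theory. With no assumption on the morphology, we show that the least free energy grows like $(\chi N)^{1/3}$ and that the domain size obeys the $N^{2/3}$ law. For symmetric chains in two dimensions we find the exact constant, and we prove that ground states converge to lamellae whenever the optimal period fits the cell. For symmetric chains in higher dimensions we determine the constant to within $3.1\%$.
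\end{abstract}

\section{Introduction}

Melts of diblock copolymers arrange themselves into layers, cylinders and other periodic patterns. The standard quantitative model for these patterns is the self-consistent field theory (SCFT) of Helfand \cite{He,Ma02}, in which the chains are Brownian paths in a mean field. Their geometry is usually explained by the strong segregation theory (SST) of Semenov \cite{Se}, in which the chains are classical paths attached to a sharp interface. It has long been expected that SST is the limit of SCFT under strong repulsion. Our aim is to prove this, and to draw conclusions about the ground states.

Let $\TT$ be a flat torus of dimension $d\ge1$. We write $\av{\cdot}$ for the mean over $\TT$, and identify measures with their densities relative to normalized volume. A chain is a path $X:[0,1]\to\TT$, of type A for $s<f$ and of type B for $s>f$, where $0<f<1$ is fixed. It has $N$ segments of length $b$, and $\chi$ is the Flory parameter. We set
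$$\eps=(\chi N)^{-1/3}$$
and measure lengths in units of $b\chi^{1/6}N^{2/3}/\sqrt6$. A free chain then has the law $\mathbb W$ of the stationary Brownian motion with generator $\eps\Delta$.

A state of the melt is a law $\mathbb P$ on paths. Its marginals $\rho_s$ must fill space uniformly, and they determine the concentration $\phi$ of type A:
\begin{equation}\label{inc}
\int_0^1\rho_s\,ds=1,\qquad \phi=\int_0^f\rho_s\,ds .
\end{equation}
The free energy per chain, in units of $k_BT$, is
\begin{equation}\label{scft}
F(\mathbb P)=H(\mathbb P\,|\,\mathbb W)+\chi N\av{\phi(1-\phi)},
\end{equation}
where $H$ is relative entropy. When $\mathbb P$ is the Gibbs law in fields $w_A,w_B$, with partition function $Q$, the entropy equals $-\log Q-\av{w_A\phi+w_B(1-\phi)}$. This gives the form of \eqref{scft} used in polymer physics.

It is convenient to work with the marginals alone. A \emph{configuration} is a weakly continuous family $\rho=(\rho_s)$ of probability measures satisfying \eqref{inc}. Define
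$$K(\rho)=\frac14\inf\EE\int_0^1|\dot X_s|^2ds,\qquad I(\mu)=\av{|\nabla\sqrt\mu|^2},\qquad H(\mu)=\av{\mu\log\mu},$$
where the infimum is over random $H^1$ paths with marginals $\rho_s$. By the formula for the least entropy with given marginals \cite{CL,CCGL}, the infimum of $\eps F(\mathbb P)$ over laws with marginals $\rho$ is
\begin{equation}\label{energy}
\FF_\eps(\rho)=K(\rho)+\eps^2\int_0^1I(\rho_s)\,ds+\frac{\av{\phi(1-\phi)}}{\eps^2}+\frac\eps2\big(H(\rho_0)+H(\rho_1)\big).
\end{equation}
All our results concern this functional.

The energy of SST is defined on sets $A\subset\TT$ by
\begin{equation}\label{sst}
\FF_0(A)=\per(A)+S(A),\qquad S(A)=\inf\{K(\rho):\ \rho\text{ a configuration with }\phi=1_A\},
\end{equation}
where $\per$ denotes perimeter per unit volume. Thus $S(A)$ is the least stretching energy of chains whose two blocks fill $A$ and its complement. Nothing is assumed about the shape of the paths or the position of their ends. Our first result identifies \eqref{sst} as the limit of \eqref{energy}.

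\begin{theorem}\label{limit}
Fix $\TT$ and $f$, and let $\eps\to0$.
\begin{enumerate}
\item[(a)] If $\FF_\eps(\rho^\eps)$ is bounded, then a subsequence of $\phi^\eps$ converges in $L^1$ to an indicator function $1_A$. Along any such subsequence, $\liminf\FF_\eps(\rho^\eps)\ge\FF_0(A)$.
\item[(b)] If $A$ is a smooth open set with $\FF_0(A)<\infty$, there are configurations $\rho^\eps$ with $\phi^\eps\to1_A$ in $L^1$ and $\FF_\eps(\rho^\eps)\to\FF_0(A)$.
\end{enumerate}
\end{theorem}

For lamellae the limit is explicit \cite{Se}. Let $A$ consist of parallel slabs of width $fD$, repeated with period $D$. Choose $Y$ uniformly on $\partial A$ and, independently, $U$ uniformly in $[0,1]$. With $n$ the inner normal, let the A block be
$$X_{f(1-\sigma)}=Y+\frac{fD}2\sqrt{1-U^2}\,\sin\frac{\pi\sigma}2\;n(Y),\qquad 0\le\sigma\le1,$$
and define the B block likewise. These blocks fill the slabs uniformly, because each coordinate of a uniform point on the sphere $S^2$ is uniformly distributed. They are optimal by Wirtinger's inequality, and give $\FF_0(A)=2/D+\pi^2D^2/192$. The best period and its energy are
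\begin{equation}\label{lam}
D_*=\Big(\frac{192}{\pi^2}\Big)^{1/3},\qquad e_*=\frac3{D_*}=\frac14(9\pi^2)^{1/3}.
\end{equation}

We next consider ground states. Let $m_\eps$ be the infimum of $\FF_\eps$ over all configurations on all flat tori of dimension $d$.

\begin{theorem}\label{scaling}
Let $a_f=\min(f,1-f)/\max(f,1-f)$. In every dimension,
$$\Big(\frac{3a_f}\pi\Big)^{2/3}e_*\le\liminf_{\eps\to0}m_\eps\le\limsup_{\eps\to0}m_\eps\le e_* .$$
Moreover, there are $c,\eps_0>0$, depending only on $f$, such that every configuration with $\eps<\eps_0$ and $\FF_\eps(\rho)\le2e_*$ satisfies $c\le\av{|\nabla\phi|}\le2e_*$.
\end{theorem}

The quantity $\av{|\nabla\phi|}$ is the interfacial area per unit volume. In the original units, the domain size is therefore of order $b\chi^{1/6}N^{2/3}$. For $f=\frac12$ the two bounds on the energy have ratio $(3/\pi)^{2/3}>0.969$. In the plane we can close this gap and identify the pattern.

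\begin{theorem}\label{lamellae}
Let $d=2$ and $f=\frac12$.
\begin{enumerate}
\item[(a)] For every $\eps>0$, every torus and every configuration,
$$\FF_\eps(\rho)\ge\frac{e_*}{1+4e_*\eps^2}.$$
In particular $m_\eps\to e_*$.
\item[(b)] If $\FF_\eps(\rho^\eps)\to e_*$ as $\eps\to0$, on tori which may depend on $\eps$, then $\av{|\nabla\phi^\eps|}\to2/D_*$.
\item[(c)] Fix a torus which carries lamellae of period $D_*$. Then $\inf\FF_\eps\to e_*$ on this torus. If $\FF_\eps(\rho^\eps)\to e_*$, a subsequence of $\phi^\eps$ converges in $L^1$ to the indicator function of lamellae of period $D_*$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose $d=3$ and $\phi$ is constant along a closed direction of the torus. Projecting out that direction does not increase any term of \eqref{energy}. So (a) also shows that, for symmetric chains in the limit, no columnar phase has lower energy than the lamellar one.
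\end{remark}

\begin{remark}
Two questions remain open. We do not prove Theorem \ref{limit}(b) for arbitrary sets of finite perimeter. We also do not know whether $m_\eps\to e_*$ for $f=\frac12$ and $d\ge3$, where the tube estimate behind Lemma \ref{tube} fails for spheres. None of our lower bounds requires smoothness.
\end{remark}

The passage from SCFT to SST has been studied by formal expansions \cite{GMR,LS} and by computation \cite{MB,Ma10}. Extrapolations of the computed phase boundaries had put it in doubt, and Matsen \cite{Ma10} obtained convincing numerical evidence by going up to $\chi N=512000$. We know of no earlier proof, even in one dimension. Within SST, phases are compared by computing the energies of chosen candidates; see \cite{Se,OM,DRG}.

Rigorous results on the patterns concern simplified energies. The best known is that of Ohta and Kawasaki, which is obtained from SCFT through further approximations \cite{CR} and has an $H^{-1}$ norm in place of $S$. Choksi \cite{Ch} proved a scaling law for it. Reggiani \cite{Re} recently proved that lamellae minimize its sharp interface version at equal volume fractions for $2\le d\le7$; see also \cite{Cal}. His proof uses the quadratic form of the nonlocal term, which $S$ does not have. Peletier and Veneroni \cite{PV} studied stripes in a model with a Monge--Kantorovich distance in place of $S$.

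Our proofs rely on several known ideas. The energy of a wall between two components is bounded below by a length in a degenerate metric, as in Modica \cite{Mo}, Sternberg \cite{St}, and Alama, Bronsard, Contreras and Pelinovsky \cite{ABCP}. We apply this inequality to the interface, and also to each chain moving in a truncated version of the parabolic potential of \cite{Se,MWC}. Theorem \ref{scaling} uses Klartag's needle decomposition \cite{Kl}. The result closest to Theorem \ref{limit} is the small noise limit of Baradat and Monsaingeon \cite{BM} for generalized incompressible flows. There the Fisher information $I$ disappears in the limit. Here it supplies half of the surface tension, and it must be recovered while \eqref{inc} holds exactly.

Section 2 treats the interface and proves Theorem \ref{limit}(a). Section 3 contains the construction for Theorem \ref{limit}(b). Theorems \ref{scaling} and \ref{lamellae} are proved in Sections 4 and 5.

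\section{Interfacial Energy and Compactness}

We first isolate the part of \eqref{energy} that becomes surface tension. We use the following standard facts about $K$; see \cite[Chapter 8]{AGS} and \cite[Section 2]{BM}. One has
$$K(\rho)=\frac14\inf\Big\{\int_0^1\av{|m_s|^2/\rho_s}ds:\ \partial_s\rho+\dv m=0\Big\},$$
and the infimum over random paths is attained when it is finite. The functional $K$ is convex and is additive over subintervals of $[0,1]$. Its sublevel sets are compact for weak convergence uniform in $s$.

The functional $I(\mu)=\frac14\av{|\nabla\mu|^2/\mu}$ is convex, lower semicontinuous and homogeneous of degree one. It is therefore subadditive under sums and integrals. Put
$$\mathcal I_\eps(\phi)=\eps^2\big(I(\phi)+I(1-\phi)\big)+\eps^{-2}\av{\phi(1-\phi)}.$$

\begin{lemma}\label{wall}
Every configuration satisfies $\FF_\eps(\rho)\ge K(\rho)+\mathcal I_\eps(\phi)\ge K(\rho)+\av{|\nabla\phi|}$.
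\end{lemma}

\begin{proof}
The first inequality follows from $H\ge0$ and the subadditivity of $I$. For the second, write $(\sqrt\phi,\sqrt{1-\phi})=(\sin\vartheta,\cos\vartheta)$. Then
$$\mathcal I_\eps(\phi)=\av{\eps^2|\nabla\vartheta|^2+\eps^{-2}\sin^2\vartheta\cos^2\vartheta}\ge\av{2\sin\vartheta\cos\vartheta\,|\nabla\vartheta|}=\av{|\nabla\phi|}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}(a)]
The functions $\phi^\eps$ are bounded in $BV$, and $\av{\phi^\eps(1-\phi^\eps)}=O(\eps^2)$. Hence a subsequence converges in $L^1$ to some $1_A$. Since $K(\rho^\eps)$ is bounded, every further subsequence of $\rho^\eps$ has a limit point. This is a configuration with $\phi=1_A$. The conclusion follows from Lemma \ref{wall} and the lower semicontinuity of $K$ and of total variation.
\end{proof}

From now until the end of Section 3, $A$ is a smooth open set with components $A_i$ and boundary $\Sigma$, and $B=\TT\setminus\bar A$. Let $t$ be the signed distance to $\Sigma$, positive in $A$. Let $n$ be a smooth vector field with $|n|\le1$ which equals $\nabla t$ near $\Sigma$. We write $\ell=\eps^2$ for the thickness of the wall.

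\begin{lemma}\label{profile}
Given $\lambda>0$, there are, for all small $\ell$, Lipschitz functions $\phi_\ell:\TT\to[0,1]$ with the following properties.
\begin{enumerate}
\item[(i)] $\phi_\ell=1_A$ outside an $O(\ell)$ neighborhood of $\Sigma$, $\phi_\ell\ge\frac1{60}$ where $t\ge-\ell$, and $\mathcal I_\eps(\phi_\ell)\le\per(A)+\lambda$.
\item[(ii)] Each component $A_i^\ell$ of $\{\phi_\ell>0\}$ contains exactly one $A_i$, and $\int_{A_i^\ell}\phi_\ell=|A_i|$.
\item[(iii)] If $w$ vanishes where $\phi_\ell$ does and has zero integral on each $A_i^\ell$, then $w=\dv J$ with $\av{|J|^2/\phi_\ell}\le C\av{w^2/\phi_\ell}$. Here $C$ depends only on $A$.
\end{enumerate}
The same holds for $1-\phi_\ell$ and $B$.
\end{lemma}

\begin{proof}
Equality holds in the second inequality of Lemma \ref{wall} for the profile $\sin^2\vartheta(\tau)=\frac12(1+\tanh\tau)$. Keep this $\vartheta$ on $[-R,R]$, where $R\ge2$. Continue it affinely to the values $0$ at $-R-1$ and $\frac\pi2$ at $R+1$, and by constants beyond. Then $\Theta=\sin^2\vartheta$ is nondecreasing, $\Theta(-\tau)=1-\Theta(\tau)$, and $\Theta(-2)>\frac1{60}$. Also $\int_\RR(\vartheta'^2+\sin^2\vartheta\cos^2\vartheta)\to1$ as $R\to\infty$.

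Near $\Sigma$ write $x=y+tn(y)$ with $y\in\Sigma$, and let $\tau(y,t)$ be the integral from $0$ to $t$ of the Jacobian of these coordinates. Then $dx=d\tau\,dy$, $\tau=t+O(t^2)$ and $|\nabla\tau|=1+O(t)$. Set $\phi_\ell=\Theta(\tau/\ell)$ near $\Sigma$ and $\phi_\ell=1_A$ elsewhere. For large $R$ this gives (i), and the symmetry of $\Theta$ gives (ii).

For (iii), let $\zeta$ be smooth with zero mean on $A_i$. We claim that
\begin{equation}\label{poinc}
\int_{A_i^\ell}\zeta^2\phi_\ell\le C\int_{A_i^\ell}|\nabla\zeta|^2\phi_\ell .
\end{equation}
On $A_i$ we have $\phi_\ell\ge\frac12$, so the usual Poincar\'e inequality controls $\int_{A_i}\zeta^2$. For $0<\tau<(R+1)\ell$, the monotonicity of $\Theta$ gives
$$(\zeta^2\phi_\ell)(y,-\tau)\le2\zeta^2(y,\tau)+CR\ell\int_{-\tau}^{\tau}(|\nabla\zeta|^2\phi_\ell)(y,\tau')\,d\tau' .$$
Integration proves \eqref{poinc} for small $\ell$. Hence $|\av{w\zeta}|^2\le C\av{w^2/\phi_\ell}\av{|\nabla\zeta|^2\phi_\ell}$ for every smooth $\zeta$ on $\TT$, and the Riesz theorem yields $J$.
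\end{proof}

\section{Construction of Recovery Sequences}

We use two populations of chains. Most chains follow a nearly optimal sharp configuration, but cross the wall so quickly that they leave it almost empty. The few remaining chains fill all the space that is left, and so produce the wall profile.

We describe the A block of a random path $X$ by $Z_\sigma=X_{f(1-\sigma)}$, $0\le\sigma\le1$. If $\mu_\sigma$ is the law of $Z_\sigma$, the block has density $\alpha=f\int_0^1\mu_\sigma\,d\sigma$ and stretching energy $\frac1{4f}\EE\int_0^1|Z'|^2$. Every statement about the A block has a counterpart for the B block, with $A,f,n$ replaced by $B,1-f,-n$.

Fix a probability density $\eta$, supported in the unit ball, with $\sqrt\eta$ smooth. Let $\mu^\ell$ denote the convolution of $\mu$ with $\ell^{-d}\eta(\cdot/\ell)$. Convolution does not increase $K$. For probability measures, convexity gives
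\begin{equation}\label{conv}
I(\mu^\ell)\le\min\{I(\mu),C\ell^{-2}\}.
\end{equation}

\begin{lemma}\label{fast}
Let $S(A)<\infty$ and $\delta>0$. There is a random path with stretching energy at most $S(A)+\delta$, whose A block stays in $\bar A$ and satisfies:
\begin{enumerate}
\item[(i)] $\alpha\le1+\delta$ everywhere, $\alpha\le\delta$ in a neighborhood of $\Sigma$, and $\int_{A_i}\alpha=|A_i|$ for each $i$;
\item[(ii)] $\ell\int_0^1I(\mu_\sigma^\ell)\,d\sigma\le\delta$ for all small $\ell$.
\end{enumerate}
Its B block has the corresponding properties.
\end{lemma}

\begin{proof}
Start with a random path $X$ attaining $S(A)$. By continuity, its blocks almost surely stay in $\bar A$ and $\bar B$, and its junction $Y=X_f$ lies on $\Sigma$. Both modifications below keep each block in the closure of its component. They therefore preserve the integrals in (i).

\medskip\noindent{\it Step 1: spreading the junctions.}
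For $\xi\in\RR^d$, let $\Psi_\xi$ be the time one flow of the field $\xi-(\xi\cdot n)n$. It preserves $\Sigma$ and tends to the identity in $C^1$ as $\xi\to0$. For $y\in\Sigma$, the differential of $\xi\mapsto\Psi_\xi(y)$ at $0$ is the projection onto $T_y\Sigma$. On a small ball this map is thus a submersion into $\Sigma$, uniformly in $y$.

Take $\xi$ uniform in such a ball and independent of $X$, and replace $X$ by $\Psi_\xi(X)$. If the ball is small enough, the energy is at most $S(A)+\delta/2$ and the block densities are at most $1+\delta/2$. In addition, for some $\kappa<\infty$,
\begin{equation}\label{junction}
\operatorname{Prob}\big(\dist(Y,x)\le r\big)\le\kappa r^{d-1}\qquad\text{for all }x\in\TT,\ r>0.
\end{equation}

\medskip\noindent{\it Step 2: leaving the interface.}
Let $\xi'$ be a new independent variable with density $\eta$, and put $\Phi_\tau(x)=x+\tau(2n(x)+\xi')$. For small $\tau$ we have $t\circ\Phi_\tau\ge\tau$ on $\bar A$ and $t\circ\Phi_\tau\le3\tau$ on $\Sigma$. Given a large speed $V$ and a small distance $r$, let $\sigma_0=r/V$ and replace $Z_\sigma$ by
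$$\Phi_{V\sigma}(Y)\quad(\sigma\le\sigma_0),\qquad \Phi_r\big(Z_{(\sigma-\sigma_0)/(1-\sigma_0)}\big)\quad(\sigma\ge\sigma_0).$$
The junction is unchanged. The new value of $\EE\int|Z'|^2$ is at most $9Vr$ plus $(1+Cr)^2/(1-\sigma_0)$ times the old one.

By \eqref{junction}, the density of $\Phi_\tau(Y)$ is at most $C\kappa/\tau$. It vanishes unless $\tau\le t\le3\tau$. The first piece of the block therefore contributes to $\alpha$ at most
$$\frac1V\int_{t/3}^{t}\frac{C\kappa}\tau\,d\tau\le\frac{C\kappa}V .$$
The second piece contributes at most $(1+\delta/2)(1+Cr)$, and nothing where $t<r$.

Finally, the new $\mu_\sigma$ is a convolution at scale $\min(V\sigma,r)$. By \eqref{conv},
$$\ell\int_0^1I(\mu_\sigma^\ell)\,d\sigma\le C\ell\int_0^\infty\min\{\ell^{-2},(V\sigma)^{-2}\}\,d\sigma+\frac{C\ell}{r^2}\le\frac CV+\frac{C\ell}{r^2}.$$
It remains to choose first $V$ large and then $r$ small.
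\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}(b)]
Fix $0<\lambda\le\frac1{10}$. Apply Lemma \ref{profile} with this $\lambda$, and Lemma \ref{fast} with $\delta=\lambda^2$. Below, $\ell$ is small depending on $\lambda$, and $C$ is independent of both. Since $\alpha^\ell$ vanishes where $t<-\ell$, we have
\begin{equation}\label{dom}
\alpha^\ell\le60\delta\,\phi_\ell\ \text{ where }\phi_\ell<1,\qquad \alpha^\ell\le(1+\delta)\phi_\ell\ \text{ everywhere}.
\end{equation}
The functions $\alpha^\ell$ and $\phi_\ell$ have the same mean. Consequently
\begin{equation}\label{close}
\av{(\phi_\ell-\alpha^\ell)^2/\phi_\ell}\le\av{|\phi_\ell-\alpha^\ell|}\le2\delta .
\end{equation}

\medskip\noindent{\it Step 1: the second population.}
Let $U$ be uniform in $[0,1]$ and independent of $Z$. For $\sigma\le\frac1{10}$, let $\nu_\sigma$ be the law of $Z_{\min(10\sigma,U)}$, convolved at scale $\ell$. Then $\nu_0=\mu_0^\ell$, $f\nu_{1/10}=\alpha^\ell$, and
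$$\gamma:=f\int_0^{1/10}\nu_\sigma\,d\sigma=\frac f5\int_0^1(1-\sigma)\mu^\ell_\sigma\,d\sigma\le\frac{\alpha^\ell}5,\qquad \int_{A_i^\ell}\gamma=\frac{|A_i|}{10}.$$
Define
$$\psi=\Big(1-\frac{2\lambda}5\Big)\alpha^\ell+\lambda\gamma,\qquad \beta=\frac{10}{3\lambda}(\phi_\ell-\psi).$$
By \eqref{dom}, $\psi\le(1-\frac\lambda5)\alpha^\ell\le(1-\frac\lambda{10})\phi_\ell$. Hence $\beta\ge\phi_\ell/3$. Also $\int_{A_i^\ell}\beta=|A_i|$. We may thus continue the curve of probability measures $\nu_\sigma$ by
$$f\nu_\sigma=(1-\theta)\alpha^\ell+\theta\beta,\qquad \theta(\sigma)=\Big(\frac{10\sigma-1}9\Big)^2,\qquad \frac1{10}\le\sigma\le1 .$$
Now set
$$\rho_{f(1-\sigma)}=(1-\lambda)\mu_\sigma^\ell+\lambda\nu_\sigma .$$
Since $\int_{1/10}^1\theta=\frac3{10}$, we obtain $\int_0^f\rho_s\,ds=\psi+\frac{3\lambda}{10}\beta=\phi_\ell$. The same construction for the B block gives $\int_f^1\rho_s\,ds=1-\phi_\ell$. Both blocks start from $\mu_0^\ell$, so together they form a configuration.

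\medskip\noindent{\it Step 2: stretching.}
On $[0,\frac1{10}]$ the stretching energy of $\nu$ is at most ten times that of $Z$. For the remaining interval let $w=\beta-\alpha^\ell$. It has zero integral on each $A_i^\ell$, and
$$|w|\le C\lambda^{-1}|\phi_\ell-\alpha^\ell|+C\phi_\ell .$$
By \eqref{close}, $\av{w^2/\phi_\ell}\le C$. With $J$ from Lemma \ref{profile}(iii), we have $\partial_\sigma\nu=\dv(\theta'J/f)$ and $f\nu\ge\theta\phi_\ell/3$. The ratio $\theta'^2/\theta$ is constant, so the stretching energy of $\nu$ is at most $C$. By convexity,
$$K(\rho)\le S(A)+C\lambda .$$

\medskip\noindent{\it Step 3: Fisher information.}
Each $\rho_s$ with $s\le f$ is a positive combination of $\beta$ and the measures $\mu_\sigma^\ell$. After integration in $s$, the total weight of $\beta$ is $\frac{3\lambda}{10}$ and that of $\mu_\sigma^\ell$ is at most $f\,d\sigma$. Subadditivity and Lemma \ref{fast}(ii) give
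$$\ell\int_0^fI(\rho_s)\,ds\le\delta+\ell I(\phi_\ell-\psi),\qquad \ell I(\psi)\le\delta .$$
We have $\phi_\ell-\psi\ge\frac\lambda{10}\psi$ everywhere. By \eqref{dom}, we also have $\phi_\ell-\psi\ge(1-60\delta)\phi_\ell$ almost everywhere on $\{\nabla\phi_\ell\ne0\}$. The triangle inequality yields
$$I(\phi_\ell-\psi)^{1/2}\le(1-60\delta)^{-1/2}I(\phi_\ell)^{1/2}+(10/\lambda)^{1/2}I(\psi)^{1/2}.$$
As $\ell I(\phi_\ell)\le C$ and $\delta=\lambda^2$, it follows that
$$\ell\int_0^fI(\rho_s)\,ds\le\ell I(\phi_\ell)+C\sqrt\lambda .$$

\medskip\noindent{\it Step 4: conclusion.}
The end densities $\rho_0,\rho_1$ are at most $C(\ell^{-d}+\lambda^{-1})$, so the last term of \eqref{energy} tends to zero. Adding the two blocks and using Lemma \ref{profile}(i), we get
$$\limsup_{\eps\to0}\FF_\eps(\rho)\le\FF_0(A)+C\sqrt\lambda .$$
Let $\lambda\to0$ sufficiently slowly with $\eps$. The reverse inequality is part (a).
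\end{proof}

\section{Scaling of the Ground State}

The lower bound in Theorem \ref{scaling} comes from an interpolation inequality between total variation and transport cost. For $u$ of mean zero, let $\|u\|_*$ be the supremum of $\av{u\zeta}$ over $1$-Lipschitz functions $\zeta$. Inequalities of this kind were proved along transport rays by Peletier and R\"oger \cite{PR} and by Cavalletti and Farinelli \cite{CF}; see \cite{DS} for sharp constants in one dimension. We need the following version.

\begin{lemma}\label{interp}
If $u\in W^{1,1}(\TT)$ has mean zero and $|u|\le M$, then $\av{u^2}^2\le2M^2\av{|\nabla u|}\,\|u\|_*$.
\end{lemma}

\begin{proof}
By mollification we may take $u$ smooth. By adding a variable we may take $d\ge2$. Let $\zeta$ attain $\|u\|_*$.

We use \cite[Theorems 1.4 and 1.5]{Kl}, which give the following. There is a set, outside which $u=0$ almost everywhere, that is partitioned into open geodesic segments called needles. Two points of this set lie on the same needle exactly when $|\zeta(x)-\zeta(x')|=\dist(x,x')$. Each needle is parametrized by $t=\zeta\in(a,b)$. Volume on this set is a mixture of measures $j(t)\,dt$ on the needles. On almost every needle, $j$ is smooth, positive and log-concave, and $\int_a^buj=0$.

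Put $G(t)=\int_t^buj$. By Kantorovich duality, an optimal plan from $u_-$ to $u_+$ moves mass along needles in the direction of increasing $\zeta$. So $u$ has nonnegative integral over the part of $\{\zeta>t\}$ covered by any measurable family of needles. Thus $G\ge0$ on almost every needle. We claim that for $\lambda>0$,
\begin{equation}\label{needle}
\int_a^bu^2j\le\frac\lambda2\int_a^b|u'|j+\frac{M^2}\lambda\int_a^bG .
\end{equation}
Since $\int_a^bG=\int_a^bu\zeta j$, averaging over the needles then gives $\av{u^2}\le\frac\lambda2\av{|\nabla u|}+\frac{M^2}\lambda\|u\|_*$. Optimizing in $\lambda$ proves the lemma.

To prove \eqref{needle}, let $v=G/j\ge0$ and $k=j'/j$. Then $k'\le0$ and $v'=-u-kv$. Define
$$\gamma(v)=\int_0^v(1-w/\lambda)_+\,dw,\qquad \omega(v)=\gamma(v)-v\gamma'(v),\qquad \Omega(v)=\int_0^v\omega .$$
We have $0\le\gamma\le\min(v,\lambda/2)$. The function $\omega$ is continuous and nondecreasing with $\omega(0)=0$, so $0\le\Omega\le v\omega$. Differentiating in $t$,
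$$-(u\gamma j+\Omega j')'=\big[-u'\gamma+\gamma'u^2+k^2(v\omega-\Omega)-k'\Omega\big]j\ge\Big[-\frac\lambda2|u'|+u^2-\frac{M^2v}\lambda\Big]j .$$
It remains to check the boundary terms. First, $|u\gamma j|\le MG\to0$ at both ends. Next, if $k(t)>0$, log-concavity gives $j(t')\le j(t)e^{-k(t)(t-t')}$ for $t'<t$. Hence $v(t)\le M\min\{t-a,1/k(t)\}$, and
$$\Omega j'\le v\,\omega(v)\,kj\le M\,\omega\big(M(t-a)\big)\sup j .$$
If $k(t)\le0$, then $\Omega j'\le0$. Therefore $\limsup_{t\to a}\Omega j'\le0$. In the same way $\liminf_{t\to b}\Omega j'\ge0$. Integration gives \eqref{needle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scaling}]
The upper bound is Theorem \ref{limit}(b), applied to lamellae of period $D_*$. For the other assertions, take a configuration with $\FF_\eps(\rho)\le2e_*$ and write
$$K=K(\rho),\qquad T=\av{|\nabla\phi|},\qquad q=\av{\phi(1-\phi)}\le2e_*\eps^2,\qquad g=1-f .$$
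The function $u=\phi-f$ has mean zero. It satisfies $|u|\le\max(f,g)$ and $\av{u^2}=fg-q$.

Let $X$ be a random path attaining $K$, and put $w(s)=\min\{gs,f(1-s)\}$. For a $1$-Lipschitz function $\zeta$,
$$\av{u\zeta}=\EE\int_0^1w'(s)\zeta(X_s)\,ds\le\EE\int_0^1w(s)|\dot X_s|\,ds\le\frac{2fg}{\sqrt3}\sqrt K .$$
Lemma \ref{interp} now gives
\begin{equation}\label{KT}
KT^2\ge\frac3{16}\,a_f^2\Big(1-\frac q{fg}\Big)^4 .
\end{equation}
By Lemma \ref{wall}, $\FF_\eps(\rho)\ge K+T\ge3(KT^2/4)^{1/3}$. Since $3(3a_f^2/64)^{1/3}=(3a_f/\pi)^{2/3}e_*$, the lower bound on $m_\eps$ follows. Finally $K,T\le2e_*$, so \eqref{KT} bounds $T$ from below when $\eps$ is small.
\end{proof}

\section{Optimality of Lamellae}

In this section $d=2$ and $f=\frac12$. We compare the stretching energy with the squared distance to an auxiliary system of curves, on which the junctions need not lie. This freedom lets us discard small droplets. For $h>0$ put
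$$p(z)=\min(z^2,h^2)\quad(z\ge0),\qquad p(z)=-h^2\quad(z<0).$$

\begin{lemma}\label{chain}
For every configuration and every smooth open set $E\subset\TT$,
$$\frac4{\pi^2}K(\rho)\ge\av{\min\{\dist(\cdot,\partial E)^2,h^2\}}-2h^2\av{|\phi-1_E|}.$$
\end{lemma}

\begin{proof}
We first show that every $z\in H^1(0,\frac\pi2)$ with $z(0)=c$ satisfies
\begin{equation}\label{action}
\mathcal A(z):=\int_0^{\pi/2}\big(z'^2-p(z)\big)\ge-\operatorname{sgn}(c)\min\Big\{2h|c|,\frac\pi2h^2\Big\}.
\end{equation}
We always have $\mathcal A\ge-\frac\pi2h^2$, which settles the case $c\ge h$. If $z<0$ throughout, then $\mathcal A\ge\frac\pi2h^2$.

In the remaining cases let $a=\min(\max z,h)\ge0$. Along the path $p(z)\le a^2$, so
$$z'^2+a^2-p(z)\ge2\sqrt{a^2-p(z)}\,|z'| .$$
The path covers $[c,a]$, and $2\int_0^a\sqrt{a^2-w^2}\,dw=\frac\pi2a^2$. Hence
$$\mathcal A(z)\ge2\int_c^0\sqrt{a^2-p(w)}\,dw\ge-2hc .$$
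This proves \eqref{action}.

If $\partial E$ is empty, the lemma reads $K\ge0$. Otherwise let $t$ be the signed distance to $\partial E$, positive in $E$, and let $X$ attain $K(\rho)$. Apply \eqref{action} to the functions $t(X_{1/2-\sigma/\pi})$ and $-t(X_{1/2+\sigma/\pi})$ of $\sigma$. Their initial values are opposite, so the right sides cancel. Since $t$ is $1$-Lipschitz, taking expectations gives
$$\frac4{\pi^2}K(\rho)\ge\av{\phi\,p(t)+(1-\phi)\,p(-t)}.$$
The lemma follows because $|p|\le h^2$.
\end{proof}

Each lift to $\RR^2$ of a closed curve in $\TT$ is either closed or unbounded in both directions. We call the curve \emph{small} if a lift lies in a disc of radius less than $h$. Given finitely many closed Lipschitz curves, parametrized by arclength, let $\mathcal N(x,r)$ be the number of times their lifts meet the circle $\partial B_r(x)$. The next lemma is a consequence of Poincar\'e's formula in integral geometry.

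\begin{lemma}\label{tube}
Let $\Sigma$ be a finite union of closed Lipschitz curves, none of them small, with total length $L$ per unit area. Then
$$\av{\min\{\dist(\cdot,\Sigma)^2,h^2\}}\ge h^2-\tfrac43h^3L .$$
If equality holds, then $\mathcal N(x,r)\le2$ for almost every $(x,r)$ with $r<h$.
\end{lemma}

\begin{proof}
For each curve $\gamma$, apply the area formula to $(u,\theta)\mapsto\gamma(u)+re^{i\theta}$. This gives $\av{\mathcal N(\cdot,r)}=4rL$. If $\dist(x,\Sigma)<r<h$, some lift enters $B_r(x)$ and is not contained in its closure, so $\mathcal N(x,r)\ge2$. Therefore
$$h^2-\av{\min\{\dist(\cdot,\Sigma)^2,h^2\}}=\int_0^h2r\av{1_{\{\dist(\cdot,\Sigma)<r\}}}dr\le\int_0^hr\av{\mathcal N(\cdot,r)}dr=\tfrac43h^3L .$$
Both statements follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lamellae}(a) and (b)]
Let $E$ be smooth. A small component $\Gamma$ of $\partial E$ bounds a topological disc in $\TT$. By the divergence theorem, this disc has area at most $h/2$ times the length of $\Gamma$. Exchanging $E$ and its complement in the disc removes $\Gamma$ from the boundary and keeps the other components.

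Do this for every small component, and call the resulting set $E'$. If $L'$ is the length removed per unit area, then $\per(E')=\per(E)-L'$ and $\av{|1_E-1_{E'}|}\le hL'/2$. Lemmas \ref{chain} and \ref{tube}, applied to $E'$, give
\begin{equation}\label{main}
\frac4{\pi^2}K(\rho)\ge h^2-\frac43h^3\per(E)-2h^2\av{|\phi-1_E|}+\frac13h^3L' .
\end{equation}
Without its last term, \eqref{main} extends by approximation to all sets of finite perimeter.

Let $\FF_\eps(\rho)<\infty$, and define $K,T,q$ as in Section 4. Take $E=\{\phi>\lambda\}$ and integrate over $0<\lambda<1$. The coarea formula and the identity $\int_0^1|\phi-1_{\{\phi>\lambda\}}|\,d\lambda=2\phi(1-\phi)$ give
$$\frac4{\pi^2}K\ge h^2(1-4q)-\frac43h^3T\qquad\text{for all }h>0.$$
Optimizing in $h$, we obtain
\begin{equation}\label{sharp}
KT^2\ge\frac{\pi^2}{48}(1-4q)^3 .
\end{equation}
Hence $\FF_\eps(\rho)\ge K+T\ge3(KT^2/4)^{1/3}\ge e_*(1-4q)$. Since $q\le\eps^2\FF_\eps(\rho)$, the inequality in (a) follows. With Theorem \ref{scaling} it gives $m_\eps\to e_*$.

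In (b) we have $q\to0$. By \eqref{sharp}, every limit point $T_0$ of $T$ satisfies $T_0+\pi^2/(48T_0^2)\le e_*$. This forces $T_0=2/D_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lamellae}(c)]
The convergence of the infima follows from (a) and Theorem \ref{limit}(b). By Theorem \ref{limit}(a), it remains to show that a set $A$ with $\FF_0(A)\le e_*$ is lamellar with period $D_*$. Take $h=D_*/4$. By \eqref{lam}, the assumption on $A$ reads
\begin{equation}\label{eq}
\frac4{\pi^2}S(A)\le h^2-\frac43h^3\per(A).
\end{equation}

\medskip\noindent{\it Step 1: the interface consists of finitely many curves.}
Choose smooth sets $E_j\to A$ with $\per(E_j)\to\per(A)$. Comparing \eqref{main} with \eqref{eq} shows that $L_j'\to0$. Replacing $E_j$ by $E_j'$, we may assume that $\partial E_j$ has no small component.

The lengths of the components are then bounded below, so their number is bounded. Along a subsequence they converge uniformly to finitely many closed Lipschitz curves, none of them small. Let $\Sigma$ be their union, and $L\le\per(A)$ their total length per unit area. Up to a null set, $A$ is a union of components of $\TT\setminus\Sigma$.

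\medskip\noindent{\it Step 2: equality.}
Let $X$ attain $S(A)$, and lift it to the plane. Its junction $Y=X_{1/2}$ lies on $\Sigma$ almost surely. Wirtinger's inequality on each block and Lemma \ref{tube} give
$$\frac4{\pi^2}S(A)\ge\EE\int_0^1|X_s-Y|^2ds\ge\av{\dist(\cdot,\Sigma)^2}\ge\av{\min\{\dist(\cdot,\Sigma)^2,h^2\}}\ge h^2-\frac43h^3L .$$
By \eqref{eq}, equality holds throughout and $L=\per(A)$. In particular, $\dist(\cdot,\Sigma)\le h$, and $Y$ is almost surely a nearest point of $\Sigma$ to $X_s$ for almost every $s$. Moreover $\mathcal N(x,r)\le2$ for almost every $(x,r)$ with $r<h$.

\medskip\noindent{\it Step 3: nearest points are unique.}
For any open disc of radius less than $h$, the parameters at which the lifted curves lie in the disc form at most one interval. Indeed, two intervals would give $\mathcal N\ge4$ for an open set of slightly smaller discs. Taking very small discs, we see that the lifted curves are simple and disjoint.

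Suppose that $x\in\RR^2$ has two nearest points $y_1\ne y_2$ on these curves, at distance $r<h$. The open discs of radius less than $h$ which contain $y_1$ and $y_2$ form a connected family. Each contains an arc of the curves joining $y_1$ to $y_2$. There are at most two such arcs, and no disc contains both. Since containing an arc is an open condition, one arc lies in every disc of the family.

The intersection of these discs is contained in $\overline{B_r(x)}$. It contains no point of $\partial B_r(x)$ other than $y_1,y_2$, as one sees by moving the center slightly along the bisector of $y_1y_2$ in either direction. So the arc enters $B_r(x)$, which is a contradiction.

\medskip\noindent{\it Step 4: the curves are straight.}
By Step 3, the lift of $\Sigma$ is a topological submanifold of reach at least $h$. It is therefore of class $C^{1,1}$, and its normal segments of half-length $h$ partition its open $h$-neighborhood \cite{Fe,Ly}. By Step 2, this neighborhood has full measure. Since $L=\per(A)$, every curve has $A$ on exactly one side.

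Let $\kappa$ be the curvature of $\Sigma$. The nearest point projection maps area on $A$ and on its complement to measures on $\Sigma$ with densities
$$\int_0^h(1-\kappa t)\,dt\qquad\text{and}\qquad\int_0^h(1+\kappa t)\,dt .$$
By Step 2, both measures equal $\frac12|\TT|$ times the law of $Y$. Hence $\kappa=0$ almost everywhere. The lifted curves are disjoint straight lines, so they are parallel. Consecutive lines are at least $2h$ apart by Step 3, and at most $2h$ apart by Step 2. Thus $A$ is lamellar with period $4h=D_*$.
\end{proof}

\end{document}
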